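\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title[Polynomial mixing for the damped stochastic NLS equation]
{A short proof of polynomial mixing for the weakly damped stochastic
non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
Debussche and Odasso proved that the damped focusing cubic Schr\"odinger
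equation on an interval, with a white-in-time force acting on sufficiently
many modes, has a unique stationary measure and mixes faster than any power
of time. We give a short, self-contained proof which uses neither maximal
couplings nor a renewal argument. One application of the Girsanov theorem
compares solutions with very close initial data. The resulting inequality
leads to a scalar recursion for the oscillation of an observable, from which
the rate follows. The noise need only take values in $H^1$, rather than $H^3$.

\section*{Introduction}

A dispersive wave which loses energy to its medium and receives energy from a
random source is commonly described by a damped and driven non-linear
Schr\"odinger (NLS) equation. This article concerns the focusing cubic model
\begin{equation}\label{intro}
du+\alpha u\,dt-\ii\Delta u\,dt-\ii\abs{u}^2u\,dt=b\,dW
\end{equation}
on $(0,1)$, with Dirichlet conditions and an arbitrary damping $\alpha>0$.
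Debussche and Odasso \cite{DO} showed that, when enough low modes are forced,
the law of the solution converges to a unique equilibrium at a polynomial rate
of every order.

Their proof builds a coupling of two solutions on successive time intervals.
On each interval one of three constructions is selected according to the past.
One then estimates the conditional probabilities of coupling and of
decoupling, and a renewal argument bounds the moments of the last decoupling
time. Guo and Liu \cite{GL} extended this scheme to other powers. Polynomial
mixing for the defocusing equation has recently been proved on the line by
Nersesyan and Pan \cite{NP}, for data in $H^2$, and on the three-dimensional
torus by Liu, Lu and Shi \cite{LLS}, for highly degenerate noise. Both works
also rest on repeated coupling attempts. For large damping see \cite{NS}, and
for bounded noise see \cite{CXZ}.

Here we prove the theorem of \cite{DO} by working on observables. If
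$\Pcal_t$ denotes the transition semigroup, we show that
\begin{equation}\label{introkey}
\abs{\Pcal_tf(x)-\Pcal_tf(y)}\le C_p\,\rho^{-p}\osc f
+Ce^{-(\rho+\alpha t)/2}\Lip f
\end{equation}
whenever $\norm{x-y}_{H^1}\le e^{-\rho}$ and the energy of $x$ is at most a
small power of $\rho$. Together with a Lyapunov function and the accessibility
of $0$, this inequality implies polynomial mixing, by an argument of about one
page which replaces the whole coupling construction. The analysis of the
equation becomes shorter as well. Since only very close solutions are compared,
it is enough to estimate the equation linearized along one of them, and no
energy estimate is needed for the other.

Several ingredients come from earlier work, although we prove all the
estimates that we use. The modified Hamiltonian and the three a priori
estimates are, up to details, those of \cite{DO}. So is the idea of a
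Foias--Prodi estimate in the mean, based on a quadratic form derived from the
Hamiltonian; see \cite{G} for the deterministic equation. Steering one solution
towards another by a low-mode feedback, and paying for it by the Girsanov
theorem, is the asymptotic coupling method of \cite{H,GMR,BKS}. Glatt-Holtz,
Martinez and Richards \cite{GMR2} combined these two ideas to prove uniqueness
of the stationary measure for the weakly damped KdV equation, and a related
combination appears in \cite{NP}. Our mixing criterion is modelled on that of
Hairer and Mattingly \cite{HM}, who derive a spectral gap from a gradient
bound. Inequality \eqref{introkey} is much weaker than such a bound: it only
gives $\Pcal_tf$ a logarithmic modulus of continuity. A logarithmic scale of
distances is also used in \cite{LLS}, and criteria without a rate under weak
continuity assumptions can be found in \cite{GLLL}. What we contribute is the
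direct passage from \eqref{introkey} to a rate, and the resulting reduction to
a local Foias--Prodi estimate.

Section 1 states the theorem. Section 2 derives it from the mixing criterion,
the a priori estimates and the Foias--Prodi estimate. These are proved in
Sections 3, 4 and 5 respectively.

\section{Notation and main result}

We regard the complex space $L^2(0,1)$ as a real Hilbert space, with scalar
product $(u,v)=\Re\int_0^1u\bar v$. The norm of $L^p(0,1)$ is $\abs{\cdot}_p$.
The phase space is $X=H^1_0(0,1)$, with norm $\norm{v}=\abs{v'}_2$, and
$(\cdot,\cdot)$ also denotes the duality between $H^{-1}$ and $X$.

Let $A=-\Delta$ with Dirichlet conditions, and let $(e_n)_{n\ge1}$ be the
orthonormal sine basis, so that $Ae_n=\mu_ne_n$ with $\mu_n=\pi^2n^2$. Let
$P_N$ be the orthogonal projection onto the complex span of $e_1,\dots,e_N$,
and $Q_N=I-P_N$. For $v\in X$,
\begin{equation}\label{sob}
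\abs{v}_\infty^2\le\abs{v}_2\norm{v},\qquad
\pi\abs{v}_2\le\norm{v},\qquad
\pi N\abs{Q_Nv}_2\le\norm{v}.
\end{equation}
In particular $\abs{v}_2\le\abs{v}_\infty\le\norm{v}$ and
$\norm{uv}\le2\norm{u}\norm{v}$. Hence $F(u)=\abs{u}^2u$ maps $X$ to itself and
is Lipschitz on bounded sets. Equation \eqref{intro} reads
\begin{equation}\label{nls}
du=\bigl(-\alpha u-\ii Au+\ii F(u)\bigr)dt+b\,dW,\qquad u(0)=x\in X.
\end{equation}
Here $W=\sum_j\beta_j\psi_j$ is a cylindrical Wiener process: the $\beta_j$ are
independent real Brownian motions and $(\psi_j)$ lists the vectors $e_n$ and
$\ii e_n$. The operator $b$ multiplies $e_n$ and $\ii e_n$ by a real number
$b_n$, and we assume
\[
B_1=\sum_n\mu_nb_n^2=\frac12\sum_j\norm{b\psi_j}^2<\infty .
\]

Following \cite{DO}, we add a power of the mass to the Hamiltonian:
\[
\Hcal(v)=\frac12\norm{v}^2-\frac14\abs{v}_4^4+\abs{v}_2^6,\qquad V=1+\Hcal .
\]
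By \eqref{sob},
\begin{equation}\label{gn}
\abs{v}_4^4\le\abs{v}_2^3\norm{v}\le\frac14\norm{v}^2+\abs{v}_2^6,
\end{equation}
and therefore
\begin{equation}\label{coer}
\Hcal(v)\ge\frac14\norm{v}^2+\frac12\abs{v}_2^6,\qquad
V(v)\le(1+\norm{v}^2)^3 .
\end{equation}

The group $S(t)=e^{-(\alpha+\ii A)t}$ is contractive on $X$ for $t\ge0$, and
$z(t)=S(t)\int_0^tS(-s)b\,dW(s)$ has continuous paths in $X$. A solution of
\eqref{nls} is a continuous $X$-valued process such that
\begin{equation}\label{mild}
u(t)=S(t)x+\ii\int_0^tS(t-s)F(u(s))\,ds+z(t).
\end{equation}
The contraction principle, applied path by path, gives a unique solution
$u(t,x)$ as long as its norm stays finite. We check in Section 4 that it is
global. It is a measurable, non-anticipating function of $(x,z)$, and so defines
a Markov semigroup $\Pcal_tf(x)=\E f(u(t,x))$. We write $\Pcal_t(x,\cdot)$ for
the transition probabilities and $\Pcal_t^*$ for the action on measures.

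For a real function $f$ on $X$, let $\Lip f$ be its Lipschitz constant, and set
$\osc_Df=\sup_Df-\inf_Df$ and $\osc f=\osc_Xf$. The distance
\[
\norm{\mu-\nu}_W=\sup\Bigl\{\Bigl|\int\varphi\,d\mu-\int\varphi\,d\nu\Bigr|\;:\;
\sup\abs{\varphi}+\Lip\varphi\le1\Bigr\}
\]
on the probability measures of a separable Banach space is complete and
metrizes weak convergence \cite[Sections 11.3 and 11.5]{D}.

\begin{Theorem}\label{main}
There is an integer $N_0$, depending only on $\alpha$ and on an upper bound for
$B_1$, with the following property. If $b_n>0$ for all $n\le N_0$, then
$(\Pcal_t)$ has exactly one stationary probability measure $\nu$ on
$H^1_0(0,1)$. For every integer $p\ge1$,
\begin{equation}\label{maina}
\int\norm{u}^{2p}\,d\nu(u)<\infty,
\end{equation}
and there is $C_p$ such that, for all $t\ge0$ and all probability measures $\mu$
on $H^1_0(0,1)$,
\begin{equation}\label{mainb}
\norm{\Pcal_t^*\mu-\nu}_W\le C_p(1+t)^{-p}\Bigl(1+\int\norm{u}^2\,d\mu(u)\Bigr).
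\end{equation}
\end{Theorem}

\begin{Remark}
This is Theorem 1.1 of \cite{DO}, where the stronger condition
$\sum_n\mu_n^3b_n^2<\infty$ is assumed.
\end{Remark}

The constants $C$, $C_k$, $C_p$ may change from line to line. In Sections 2.1,
2.2, 4 and 5 they depend only on their subscripts, on $\alpha$ and on an upper
bound for $B_1$; in particular they do not depend on $N$. In Section 2.4 and in
\eqref{mainb} they may also depend on $\min_{n\le N_0}b_n$.

\section{Proof of Theorem \ref{main}}

\subsection{The Foias--Prodi estimate}

Let $x,y\in X$, $N\ge1$ and $u=u(\cdot,x)$. We start a second solution $v$ from
$y$, with the same noise, and add to its equation the feedback $-NP_N(v-u)$. The
difference $r=v-u$ then solves
\begin{equation}\label{eqr}
\frac{dr}{dt}+\alpha r+\ii Ar+NP_Nr=\ii\bigl(F(u+r)-F(u)\bigr),\qquad r(0)=y-x.
\end{equation}
Like \eqref{mild}, this equation is solved path by path. Its solution is
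adapted and continuous in $X$ up to and including the stopping time
\[
\sigma=\inf\{t\ge0:\norm{r(t)}\ge1/N\},
\]
and we never use it afterwards.

\begin{Proposition}\label{FP}
There is $\Lambda$, depending only on $\alpha$ and on an upper bound for $B_1$,
such that for all $N\ge1$ and all bounded stopping times $\tau\le\sigma$,
\[
\E\Bigl[\norm{r(\tau)}^2\exp\Bigl(2\alpha\tau
-\Lambda N^{-1/3}\int_0^\tau V(u)^4\,ds\Bigr)\Bigr]\le CV(x)^2\norm{x-y}^2 .
\]
\end{Proposition}

The proof is in Section 5.

\subsection{A priori estimates}

We need three facts about a single solution, all proved in Section 4. They
hold whether or not the noise is degenerate.

\begin{Lemma}\label{lyap}
For all integers $k\ge1$ and all $t\ge0$, we have
$\Pcal_tV^k\le e^{-\alpha t}V^k+C_k$.
\end{Lemma}

\begin{Proposition}\label{growth}
There is $\Gamma$, depending only on $\alpha$ and on an upper bound for $B_1$,
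such that for all integers $p\ge1$ and all $\rho\ge V(x)^{16}$,
\[
\P\Bigl(\int_0^tV(u(s,x))^4\,ds\ge\Gamma(t+\rho)\ \text{ for some }t\ge0\Bigr)
\le C_p\,\rho^{-p}.
\]
\end{Proposition}

\begin{Proposition}\label{small}
For every $\eta>0$ there are $c\in(0,1)$ and $t_0>0$ such that
$\P(\norm{u(t,x)}\le\eta)\ge c$ whenever $t\ge t_0+\alpha^{-1}\log V(x)$.
\end{Proposition}

We now fix $N_0$ as the least positive integer such that
\begin{equation}\label{N0}
\Lambda\Gamma N_0^{-1/3}\le\min(\alpha,1/2).
\end{equation}

\subsection{Sufficient conditions for polynomial mixing}

The next result makes no reference to the equation. It is proved in Section 3.

\begin{Theorem}\label{crit}
Let $(\Pcal_t)_{t\ge0}$ be a Markov semigroup on a separable Banach space $X$,
let $U:X\to[1,\infty)$ be continuous, and let $\alpha>0$. Assume the following.
\begin{itemize}
\item[(a)] For every integer $k\ge1$ there is $C_k$ such that
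$\Pcal_tU^k\le e^{-\alpha t}U^k+C_k$ for all $t\ge0$.
\item[(b)] For every $\eta>0$ there are $c\in(0,1)$ and $t_0>0$ such that
$\Pcal_t(x,\{\norm{\cdot}\le\eta\})\ge c$ whenever
$t\ge t_0+\alpha^{-1}\log U(x)$.
\item[(c)] There are $C$ and, for every integer $p\ge1$, a constant $C_p$ such
that
\begin{equation}\label{key}
\abs{\Pcal_tf(x)-\Pcal_tf(y)}\le C_p\,\rho^{-p}\osc f
+Ce^{-(\rho+\alpha t)/2}\Lip f
\end{equation}
whenever $f$ is bounded and Lipschitz, $t\ge0$, $U(x)\le\rho$ and
$\norm{x-y}\le e^{-\rho}$.
\end{itemize}
Then there is a unique stationary probability measure $\nu$, and every power of
$U$ is $\nu$-integrable. For all $p\ge1$ and $\theta\in(0,1]$ there is
$C_{p,\theta}$ such that, for all $t\ge0$ and all probability measures $\mu$,
\[
\norm{\Pcal_t^*\mu-\nu}_W\le C_{p,\theta}(1+t)^{-p}\int U^\theta\,d\mu .
\]
\end{Theorem}

\subsection{Comparison of nearby solutions}

We prove \eqref{key} for equation \eqref{nls}, with $U=V^{16}$. Let $N=N_0$,
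$V(x)^{16}\le\rho$ and $\norm{x-y}\le e^{-\rho}$. With $u$, $r$, $\sigma$ as in
Section 2.1, set
\[
\sigma'=\inf\Bigl\{t\ge0:\int_0^tV(u)^4\,ds\ge\Gamma(t+\rho)\Bigr\},
\qquad\tau=\sigma\wedge\sigma'.
\]
By \eqref{N0}, we have $\Lambda N^{-1/3}\int_0^tV(u)^4\,ds\le\alpha t+\rho/2$
for $t\le\tau$. Proposition \ref{FP} therefore gives, for every $t\ge0$,
\begin{equation}\label{decay}
\E\bigl[e^{\alpha(t\wedge\tau)}\norm{r(t\wedge\tau)}^2\bigr]
\le Ce^{\rho/2}\rho^{1/8}e^{-2\rho}\le Ce^{-\rho}.
\end{equation}
If $\tau\le t$, then $\sigma'<\infty$ or $\norm{r(t\wedge\tau)}\ge1/N$. So, by
Proposition \ref{growth} and \eqref{decay},
\[
\P(\tau\le t)\le C_p\,\rho^{-p}+CN^2e^{-\rho}\le C_p\,\rho^{-p}.
\]
Put $v=u+r$ up to time $\tau$, and continue $v$ afterwards as a solution of the
equation in \eqref{nls}. Separating the events $\tau\le t$ and $\tau>t$, and
using \eqref{decay} and the Cauchy--Schwarz inequality on the second, we find
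\begin{equation}\label{half1}
\abs{\Pcal_tf(x)-\E f(v(t))}\le C_p\,\rho^{-p}\osc f
+Ce^{-(\rho+\alpha t)/2}\Lip f .
\end{equation}

Since $b$ is invertible on the range of $P_N$, the process $v$ is the solution
of \eqref{nls} with initial datum $y$ and with $W$ replaced by
\[
\widetilde W=W+\int_0^\cdot h(s)\,ds,\qquad
h(s)=-Nb^{-1}P_Nr(s)\,1_{s<\tau}.
\]
The drift $h$ is adapted, finite-dimensional and bounded by a constant. By the
Girsanov theorem, $\widetilde W$ is a cylindrical Wiener process on $[0,t]$
under the probability
\[
d\Q=\exp\Bigl(-\int_0^t(h,dW)-\frac12\int_0^t\abs{h}_2^2\,ds\Bigr)d\P .
\]
Hence $\Pcal_tf(y)=\E_\Q f(v(t))$. Let $\norm{\P-\Q}_{var}$ be the supremum of
$\abs{\P(G)-\Q(G)}$ over all events $G$. Pinsker's inequality (the first step
below) and \eqref{decay} give
\[
\norm{\P-\Q}_{var}^2\le\frac12\,\E\log\frac{d\P}{d\Q}
=\frac14\,\E\int_0^t\abs{h}_2^2\,ds
\le C\int_0^te^{-\rho-\alpha s}\,ds\le Ce^{-\rho}.
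\]
Thus $\abs{\E f(v(t))-\Pcal_tf(y)}\le Ce^{-\rho/2}\osc f$. Adding this to
\eqref{half1} proves \eqref{key}.

\subsection{Conclusion}

For $U=V^{16}$, conditions (a) and (b) of Theorem \ref{crit} follow from Lemma
\ref{lyap} and Proposition \ref{small}, and we have just checked (c). By
\eqref{coer}, $\norm{u}^2\le4U(u)$ and $U(u)^{1/48}\le1+\norm{u}^2$. The first
inequality gives \eqref{maina}. The second gives \eqref{mainb}, on taking
$\theta=1/48$. Theorem \ref{main} follows. \qed

\section{Proof of Theorem \ref{crit}}

Fix an integer $p\ge1$ and a function $\varphi$ with
$\sup\abs{\varphi}+\Lip\varphi\le1$. For a large parameter $\rho$, set
\[
X_\rho=\{U\le\rho\},\qquad T=8\rho/\alpha,\qquad
a(t)=\osc_{X_\rho}\Pcal_t\varphi .
\]
We shall show that, over a time $T$, the quantity $a$ is reduced by a fixed
factor, up to an error of order $\rho^{-p}$. No constant in this section depends
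on $\varphi$, $\rho$ or $t$.

\subsection{Contraction for Lipschitz functions}

Choose $\rho_0>U(0)$ so large that the coefficient of $\osc f$ in \eqref{key},
for $p=1$ and $\rho=\rho_0$, is at most $1/2$. Choose a closed ball $D$ centred
at $0$, of positive diameter at most $e^{-\rho_0}$, on which $U\le\rho_0$. For
every bounded Lipschitz $g$, inequality \eqref{key} with parameter $\rho_0$ and
time $T/2$ gives
\[
\osc_D\Pcal_{T/2}\,g\le\frac12\osc g+Ce^{-2\rho}\Lip g .
\]
Let $c$ and $t_0$ be given by (b) for the ball $D$. From now on $\rho\ge\rho_0$
is so large that $T/2\ge t_0+\alpha^{-1}\log\rho$. For $x\in X_\rho$ we then
have $\Pcal_{T/2}(x,D)\ge c$. Consequently
$\Pcal_{T/2}(x,\cdot)=c\lambda_x+(1-c)\lambda_x'$, where $\lambda_x$ and
$\lambda_x'$ are probability measures and $\lambda_x(D)=1$. Integrating
$\Pcal_{T/2}\,g$ against these measures, we obtain
\begin{equation}\label{contr}
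\begin{split}
\osc_{X_\rho}\Pcal_Tg&\le c\,\osc_D\Pcal_{T/2}\,g+(1-c)\osc g\\
&\le(1-c/2)\osc g+Ce^{-2\rho}\Lip g .
\end{split}
\end{equation}

\subsection{A recursion for the oscillation}

Let $t\ge0$ and $f=\Pcal_t\varphi$. We do not know that $f$ is Lipschitz, but it
is close to a Lipschitz function on $X_\rho$. Indeed,
\begin{equation}\label{almost}
\abs{f(x)-f(y)}\le C_p\,\rho^{-p}+2e^{\rho}\norm{x-y},\qquad x,y\in X_\rho .
\end{equation}
If $\norm{x-y}\le e^{-\rho}$, this follows from \eqref{key} applied to
$\varphi$. Otherwise it follows from $\abs{f}\le1$. As in McShane's extension
formula \cite{M}, define for $x\in X$
\[
g(x)=\min\Bigl\{\sup_{X_\rho}f,\
\inf_{y\in X_\rho}\bigl(f(y)+2e^\rho\norm{x-y}\bigr)\Bigr\}.
\]
Then $\Lip g\le2e^\rho$. All the values of $g$ lie between $\inf_{X_\rho}f$ and
$\sup_{X_\rho}f$, so $\osc g\le a(t)$ and $\abs{g}\le1$. By \eqref{almost},
$f-C_p\,\rho^{-p}\le g\le f$ on $X_\rho$.

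By (a) and Markov's inequality, for all $s\ge0$ and $x\in X$,
\begin{equation}\label{out}
\Pcal_s(x,X\setminus X_\rho)\le\rho^{-p}\bigl(e^{-\alpha s}U(x)^p+C_p\bigr).
\end{equation}
For $s=T$ and $x\in X_\rho$, the right-hand side is at most $C_p\,\rho^{-p}$.
It follows that $\abs{\Pcal_Tf-\Pcal_Tg}\le C_p\,\rho^{-p}$ on $X_\rho$. Since
$\Pcal_Tf=\Pcal_{t+T}\varphi$, inequality \eqref{contr} now yields
\begin{equation}\label{rec}
a(t+T)\le(1-c/2)\,a(t)+C_p\,\rho^{-p},\qquad t\ge0.
\end{equation}

\subsection{Conclusion}

Take $t=\rho^2$. As $a\le2$, iterating \eqref{rec}
$\lfloor t/T\rfloor=\lfloor\alpha\rho/8\rfloor$ times gives
\[
a(t)\le2(1-c/2)^{\lfloor\alpha\rho/8\rfloor}+\frac2c\,C_p\,\rho^{-p}
\le C_p\,\rho^{-p}.
\]
Let $x\in X$ be arbitrary. A probability is at most $1$, and
$\min(1,\xi)\le\xi^{\theta/p}$ for $\xi\ge0$. So \eqref{out} implies
\[
\Pcal_t(x,X\setminus X_\rho)\le e^{-\alpha\theta t/p}U(x)^\theta+C_p\,\rho^{-p}
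\le C_{p,\theta}\,\rho^{-p}U(x)^\theta .
\]
Since $0\in X_\rho$, we deduce that for all large $t$
\[
\abs{\Pcal_{2t}\varphi(x)-\Pcal_t\varphi(0)}
\le a(t)+2\Pcal_t(x,X\setminus X_\rho)\le C_{p,\theta}\,t^{-p/2}U(x)^\theta .
\]
We use this at $x$ and at $0$, replace $p$ by $2p$, integrate in $x$ and take
the supremum over $\varphi$. After enlarging the constant to cover bounded
times, we get
\begin{equation}\label{cauchy}
\norm{\Pcal_t^*\mu-\Pcal_t^*\delta_0}_W
\le C_{p,\theta}(1+t)^{-p}\int U^\theta\,d\mu,\qquad t\ge0.
\end{equation}

For $\mu=\Pcal_s^*\delta_0$, the integral is bounded uniformly in $s$, by (a).
Hence $\Pcal_t^*\delta_0$ is Cauchy as $t\to\infty$, and its limit $\nu$
satisfies $\norm{\Pcal_t^*\delta_0-\nu}_W\le C_p(1+t)^{-p}$. With
\eqref{cauchy}, this is the announced rate. By weak convergence and (a),
$\int U^k\,d\nu\le\liminf_t\Pcal_tU^k(0)\le C_k$.

Letting $\rho\to\infty$ in \eqref{key} shows that $\Pcal_s\varphi$ is
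continuous. Therefore
$\int\Pcal_s\varphi\,d\nu=\lim_t\Pcal_{t+s}\varphi(0)=\int\varphi\,d\nu$, and
$\nu$ is stationary. Finally $\Pcal_t\varphi\to\int\varphi\,d\nu$ pointwise and
boundedly. Integrating against any stationary probability measure shows that
this measure is $\nu$. \qed

\section{Proof of the a priori estimates}

Here and in Section 5 we apply It\^o's formula to polynomial functionals of
processes which are continuous in $X$, but whose drifts lie only in $H^{-1}$.
The justification is the same in both cases. Apply the finite-dimensional
formula to $P_nu$, or to $(P_nu,P_nr)$, and expand. The only terms containing
$A$ twice are multiples of $(AP_nu,\ii AP_nu)$ and $(AP_nr,\ii AP_nr)$, which
vanish. Every other integrand is a continuous function of arguments in $X$, and
these arguments converge in $X$, locally uniformly in time, as $n\to\infty$.
Since $\sum_j\norm{b\psi_j}^2<\infty$, all the integrals converge in
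probability. We may thus compute as if the processes were smooth, using the rule
$(w,\ii w)=0$.

\medskip\noindent{\bf It\^o's formula for $V^k$.}
The gradient $\Hcal'(u)=Au-F(u)+6\abs{u}_2^4u$ is orthogonal to the conservative
part $-\ii(Au-F(u))$ of the drift. For the damping, \eqref{gn} gives
\begin{equation}\label{diss}
(\Hcal'(u),u)=\norm{u}^2-\abs{u}_4^4+6\abs{u}_2^6
\ge\frac34\norm{u}^2+5\abs{u}_2^6\ge\frac32\Hcal(u).
\end{equation}
By \eqref{coer} and the convexity of $\abs{\cdot}_4^4$, we have for $w\in X$
\begin{gather*}
\abs{(\Hcal'(u),w)}\le\bigl(\norm{u}+\abs{u}_2^2\norm{u}+6\abs{u}_2^5\bigr)
\norm{w}\le CV(u)^{5/6}\norm{w},\\
\Hcal''(u)(w,w)\le\norm{w}^2+30\abs{u}_2^4\abs{w}_2^2\le CV(u)^{2/3}\norm{w}^2 .
\end{gather*}
The drift of $V(u)^k$ is therefore at most
$-\frac32\alpha kV(u)^k+C_kV(u)^{k-1/3}$. By Young's inequality,
\begin{equation}\label{itoV}
dV(u)^k+\alpha V(u)^k\,dt\le C_k\,dt+dM_k,\qquad
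d\langle M_k\rangle\le C_kV(u)^{2k}\,dt,
\end{equation}
where $M_k$ is a continuous local martingale starting from $0$.

\medskip\noindent{\bf Proof of Lemma \ref{lyap}.}
Let $\zeta_n$ be the first time at which $\norm{u}\ge n$. Multiplying
\eqref{itoV} by $e^{\alpha t}$ and stopping at $\zeta_n$, we obtain
\[
\E\bigl[e^{\alpha(t\wedge\zeta_n)}V(u(t\wedge\zeta_n))^k\bigr]
\le V(x)^k+C_ke^{\alpha t}.
\]
By \eqref{coer}, $\P(\zeta_n\le t)\to0$ as $n\to\infty$, so the solution is
global. The lemma follows from Fatou's lemma. \qed

\medskip\noindent{\bf Proof of Proposition \ref{growth}.}
Take $k=4$ in \eqref{itoV}, and set $\Gamma=(C_4+2)/\alpha$ with the constant
$C_4$ appearing there. Since
\[
\alpha\int_0^tV(u)^4\,ds\le\rho+C_4t+M_4(t),
\]
on the event to be estimated we have $M_4(t)\ge t+\rho$ for some $t$. If
$n\ge1$ is such that $(n-1)\rho\le t\le n\rho$, then
$\sup_{[0,n\rho]}M_4\ge n\rho$. By Lemma \ref{lyap},
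$\E V(u(s))^{16p}\le C_p\,\rho^p$ for all $s$. The Burkholder--Davis--Gundy and
H\"older inequalities give
\[
\E\sup_{[0,n\rho]}\abs{M_4}^{4p}
\le C_p\,\E\Bigl(\int_0^{n\rho}V(u)^8\,ds\Bigr)^{2p}\le C_p(n\rho)^{2p}\rho^p .
\]
By Markov's inequality, the probability of the event is at most
\[
C_p\sum_{n\ge1}(n\rho)^{-2p}\rho^p\le C_p\,\rho^{-p}.
\]
This proves the proposition. \qed

\medskip\noindent{\bf Proof of Proposition \ref{small}.}
We may assume $\eta\le1$. Let $R_0=2(1+C_1)$, with $C_1$ from Lemma \ref{lyap}.
At any time $s\ge\alpha^{-1}\log V(x)$ we have $\P(V(u(s,x))\le R_0)\ge1/2$. By
the Markov property, it suffices to find $t_0$ such that
$\P(\norm{u(t_0,x)}\le\eta)$ has a positive lower bound over all $x$ with
$V(x)\le R_0$.

For such an $x$, let $w$ be the solution without noise. By \eqref{diss} and
\eqref{coer}, $\norm{w(t)}^2\le4R_0e^{-\alpha t}$. Choose $t_0$, independent of
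$x$, so that $\norm{w(t_0)}\le\eta/2$. Let $\ell$ be the Lipschitz constant of
$F$ on the ball of radius $2\sqrt{R_0}+1$. As long as $\norm{u-w}\le1$, equation
\eqref{mild} gives
\[
\norm{u(t)-w(t)}\le\norm{z(t)}+\ell\int_0^t\norm{u-w}\,ds .
\]
Set $\varepsilon=\frac12\eta e^{-\ell t_0}$. On the event
$\{\sup_{[0,t_0]}\norm{z}\le\varepsilon\}$, Gronwall's lemma shows that
$\norm{u-w}\le\eta/2$ throughout $[0,t_0]$, and so $\norm{u(t_0)}\le\eta$.

This event does not depend on $x$, and it has positive probability. Indeed,
$C([0,t_0];X)$ is separable, so $z$ lies with positive probability in some ball
of radius $\varepsilon/2$. If $z'$ is an independent copy of $z$, then
$(z-z')/\sqrt2$ has norm at most $\varepsilon$ with positive probability, and it
has the same law as $z$. \qed

\section{Proof of the Foias--Prodi estimate}

We work before the time $\sigma$, so that $\norm{r}\le1/N$, and we write
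$\kappa=1+\norm{u}$. By \eqref{coer}, $\kappa^2\le CV(u)$.

\medskip\noindent{\bf The functional $J$.}
The real-linear map $F'(u)r=2\abs{u}^2r+u^2\bar r$ is symmetric for
$(\cdot,\cdot)$, and $\abs{F'(u)r}\le3\abs{u}^2\abs{r}$ pointwise. With
$L=A-F'(u)$, equation \eqref{eqr} becomes
\begin{equation}\label{lin}
\frac{dr}{dt}=-\alpha r-\ii Lr+\ii R-NP_Nr,\qquad
R=2\abs{r}^2u+r^2\bar u+\abs{r}^2r .
\end{equation}
Set
\[
K=L+5\abs{u}_2^4,\qquad J=J(u,r)=(Kr,r).
\]
For any $w\in X$, by \eqref{sob},
\[
(F'(u)w,w)\le3\abs{u}_2^2\abs{w}_2\norm{w}
\le\frac12\norm{w}^2+\frac92\abs{u}_2^4\abs{w}_2^2 .
\]
Thus $K$ is symmetric and, for $w,\tilde w\in X$,
\begin{equation}\label{K}
(Kw,w)\ge\frac12\norm{w}^2,\qquad
\abs{(Kw,\tilde w)}\le C\kappa^4\norm{w}\norm{\tilde w}.
\end{equation}

\medskip\noindent{\bf It\^o's formula for $J$.}
Equation \eqref{lin} has no martingale part. Hence
\[
dJ+2\alpha J\,dt=(I_1+I_2+I_3+I_4)\,dt+dM,
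\]
where $dM=(\partial_uJ,b\,dW)$ and
\begin{gather*}
I_1=-2(Kr,\ii Lr),\qquad I_2=2(Kr,\ii R),\qquad I_3=-2N(Kr,P_Nr),\\
I_4=\bigl(\partial_uJ,-\alpha u-\ii Au+\ii F(u)\bigr)
+\frac12\sum_j\partial_u^2J(b\psi_j,b\psi_j).
\end{gather*}

The term $I_1$ is understood as explained at the beginning of Section 4. Since
$(Lr,\ii Lr)=0$ and $(r,\ii Ar)=0$,
\[
I_1=10\abs{u}_2^4\,(r,\ii F'(u)r)\le C\kappa^6\abs{r}_2^2
\le C\kappa^6\abs{r}_\infty\norm{r}.
\]

For $I_2$, we have $\norm{R}\le C\kappa\norm{r}^2\le C\kappa N^{-1}\norm{r}$. So
\eqref{K} gives
\[
I_2\le C\kappa^5N^{-1}\norm{r}^2 .
\]

For $I_3$, write $r_l=P_Nr$ and $r_h=Q_Nr$. By \eqref{K} and \eqref{sob},
$(Kr_l,r_l)\ge2\abs{r_l}_2^2$. Therefore
\begin{align*}
(Kr,r_l)&=(Kr_l,r_l)-(F'(u)r_h,r_l)
\ge2\abs{r_l}_2^2-3\kappa^2\abs{r_h}_2\abs{r_l}_2\\
&\ge\abs{r_l}_2^2-3\kappa^4\abs{r_h}_2^2
\ge\abs{r}_2^2-4\kappa^4\abs{r_h}_2^2 .
\end{align*}
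As $\abs{r_h}_2\le\norm{r}/(\pi N)$, we obtain
\[
I_3\le-2N\abs{r}_2^2+2\kappa^4N^{-1}\norm{r}^2 .
\]

For $I_4$, we compute
\[
\partial_uJ=20\abs{u}_2^2\abs{r}_2^2\,u-4\abs{r}^2u-2r^2\bar u .
\]
When this expression is differentiated in space, at least one factor $r$ or
$\bar r$ in each term carries no derivative. Hence
$\norm{\partial_uJ}\le C\kappa^3\abs{r}_\infty\norm{r}$. The drift of $u$ has
norm at most $C\kappa^3$ in $H^{-1}$, and
$\abs{\partial_u^2J(w,w)}\le C\kappa^2\abs{r}_2^2\norm{w}^2$. It follows that
\[
I_4\le C\kappa^6\abs{r}_\infty\norm{r}.
\]

\medskip\noindent{\bf Conclusion.}
By \eqref{sob} and Young's inequality with exponents $4$ and $4/3$,
\[
I_1+I_4\le C\kappa^6\abs{r}_2^{1/2}\norm{r}^{3/2}
\le2N\abs{r}_2^2+C\kappa^8N^{-1/3}\norm{r}^2 .
\]
The first term on the right is cancelled by $I_3$. Since $\kappa^8\le CV(u)^4$
and $\norm{r}^2\le2J$, there is $\Lambda$, independent of $N$, such that
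\[
dJ+\bigl(2\alpha-\Lambda N^{-1/3}V(u)^4\bigr)J\,dt\le dM .
\]
Up to time $\sigma$, the nonnegative process
\[
Z(t)=J(u(t),r(t))\exp\Bigl(2\alpha t-\Lambda N^{-1/3}\int_0^tV(u)^4\,ds\Bigr)
\]
is thus bounded above by $Z(0)$ plus a local martingale starting from $0$.
Localization and Fatou's lemma give $\E Z(\tau)\le Z(0)$ for every bounded
stopping time $\tau\le\sigma$. By \eqref{K}, $\norm{r}^2\le2J$ and
$Z(0)\le CV(x)^2\norm{x-y}^2$. This proves Proposition \ref{FP}. \qed

\end{document}
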